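# A short proof of the functoriality of Isbell adjunctions and Kan adjunctions

Claude

*Autonomous unpublished manuscript*

## Abstract

Over a small quantaloid $\mathcal Q$, every distributor determines an Isbell adjunction and a Kan adjunction, and through them two $\mathcal Q$-closure spaces and two complete $\mathcal Q$-categories. Shen and Zhang proved that these constructions are functorial with respect to infomorphisms, that they take part in adjunctions between distributors, closure spaces and complete $\mathcal Q$-categories, and that the free cocompletion functor factors through them.

We derive all of this from one observation. Continuity of a functor into a space presented by an adjunction is an equation, and this equation can be tested one coordinate at a time. In the Isbell case it says that the columns of a matrix are closed, and in the Kan case that its rows are open. The proof needs only the implications of $\mathcal Q$, the Yoneda lemma and universal arrows. It also shows that the Kan construction is a right adjoint for every $\mathcal Q$, which the original theorem asserts for Girard quantaloids only.

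**Keywords:** Quantaloid, $\mathcal Q$-distributor, $\mathcal Q$-closure space, infomorphism, Isbell adjunction, Kan adjunction.

## 1. Introduction

The subject of this paper is the main theorem of Shen's dissertation [She14], which also appears in the article [SZ13] of Shen and Zhang. It concerns categories enriched over a small quantaloid $\mathcal Q$ [Ros96, Stu05]. We keep the notation of [She14], recalled in Section 2.

### 1.1 Two adjunctions induced by a distributor

A $\mathcal Q$-distributor $\phi:\mathbb A\nrightarrow\mathbb B$ determines the *Isbell adjunction* and the *Kan adjunction*

$$\phi_\uparrow\dashv\phi^\downarrow:\mathcal P\mathbb A\rightharpoonup\mathcal P^\dagger\mathbb B,\qquad \phi^*\dashv\phi_*:\mathcal P\mathbb B\rightharpoonup\mathcal P\mathbb A .$$

For $\mathcal Q=\mathbf 2$ these are the Galois connections of formal concept analysis and of rough set theory. A skeletal complete $\mathcal Q$-category $\mathbb X$ carries a third adjunction, $\sup\dashv\mathsf Y:\mathcal P\mathbb X\rightharpoonup\mathbb X$. Each of the three yields a $\mathcal Q$-closure space, that is, a $\mathcal Q$-category with a closure operator on its presheaves:

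$$\mathcal U\phi=(\mathbb A,\phi^\downarrow\phi_\uparrow),\qquad \mathcal V\phi=(\mathbb B,\phi_*\phi^*),\qquad \mathcal D\mathbb X=(\mathbb X,\mathsf Y\sup).\tag{1.1}$$

### 1.2 The functoriality theorem

Three categories are involved:

- $\mathcal Q\text{-}\mathbf{Info}$, of $\mathcal Q$-distributors and infomorphisms;
- $\mathcal Q\text{-}\mathbf{Cls}$, of $\mathcal Q$-closure spaces and continuous $\mathcal Q$-functors;
- $\mathcal Q\text{-}\mathbf{CCat}$, of skeletal complete $\mathcal Q$-categories and left adjoint $\mathcal Q$-functors.

**Theorem 1.1.** *Let $\mathcal Q$ be a small quantaloid.*

1. *Sending a $\mathcal Q$-closure space to its $\mathcal Q$-category of closed presheaves gives a functor $\mathcal T:\mathcal Q\text{-}\mathbf{Cls}\to\mathcal Q\text{-}\mathbf{CCat}$. It is left adjoint to $\mathcal D$, and $\mathcal T\mathcal D\cong\mathrm{id}$.*
2. *With $\mathcal U(F,G)=F$, one obtains a functor $\mathcal U:\mathcal Q\text{-}\mathbf{Info}\to\mathcal Q\text{-}\mathbf{Cls}$. It has a left adjoint $\mathcal F$, and $\mathcal U\mathcal F=\mathrm{id}$.*
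3. *With $\mathcal V(F,G)=G$, one obtains a functor $\mathcal V:(\mathcal Q\text{-}\mathbf{Info})^{\rm op}\to\mathcal Q\text{-}\mathbf{Cls}$. It has a left adjoint $\mathcal G$. If $\mathcal Q$ has a dualizing family, then $\mathcal V\mathcal G=\mathrm{id}$. If $\mathcal Q$ is a Girard quantaloid, then moreover $\mathcal V=\mathcal U\neg$ and $\mathcal G\cong\neg\mathcal F$.*
4. *The fixed points of the two adjunctions therefore define functors $\mathcal M=\mathcal T\mathcal U$ and $\mathcal K=\mathcal T\mathcal V$. The free cocompletion functor $\mathcal P:\mathcal Q\text{-}\mathbf{Cat}\to\mathcal Q\text{-}\mathbf{CCat}$ factors as*
$$\mathcal P=\mathcal T\mathbf D=\mathcal M\mathbf Y=\mathcal K\mathbf Y^\dagger,$$
*where $\mathbf D$, $\mathbf Y$ and $\mathbf Y^\dagger$ assign to a $\mathcal Q$-category its discrete closure space, the graph of its Yoneda embedding and the cograph of its co-Yoneda embedding.*

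This is the theorem announced in [She14, §1.4] and proved there in Chapters 4–6, with two improvements in (3). In [She14] the left adjoint of $\mathcal V$ is constructed only when $\mathcal Q$ has a cyclic dualizing family. Here its existence needs no hypothesis, and the identity $\mathcal V\mathcal G=\mathrm{id}$ does not need cyclicity. We have not found these improvements in the literature.

### 1.3 The method and earlier work

The original proof treats the three constructions in (1.1) separately. The functoriality of $\mathcal U$ and that of $\mathcal V$ each come from a commutative square and a lax square. The adjunction $\mathcal T\dashv\mathcal D$ relies on the descriptions of completeness and of adjoints by tensors, cotensors and underlying joins [Stu06]. The left adjoint of $\mathcal V$ relies on the Girard structure of the quantaloid of distributors.

We replace these arguments by a single test for continuity (Proposition 3.4). Functoriality then holds because an infomorphism pulls columns back to columns and rows back to rows. The left adjoints of $\mathcal U$ and $\mathcal V$ are obtained by listing all closed columns and all open rows. None of the machinery just mentioned is used, and no lemma of [She14] or [SZ13] is assumed.

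Several ingredients have precedents.

- The functors in Theorem 1.1, apart from $\mathcal G$ for general $\mathcal Q$, are due to Shen and Zhang. So are the universal arrows in Theorems 3.7 and 4.1.
- When the left adjoint is a closure operator, the equation of Lemma 3.3 is recorded in [She16, §3.1]. The simplification comes from applying it to the left adjoints $\phi_\uparrow$, $\phi^*$ and $\sup$ themselves.
- Open copresheaves are an enriched form of the compatibility between closure and interior studied by Ciraulo and Sambin [CS12]. Their Galois connection is a precursor, on a fixed set, of $\mathcal G\dashv\mathcal V$.
- Continuous maps between the closure spaces of ordinary contexts are central to Erné's work [Ern14].

Later papers approach parts of the theorem through additional constructions. Shen, Tao and Zhang [STZ16] enlarge infomorphisms to Chu connections. Lai and Shen [LS17] express $\mathcal K$ through $\mathcal M$ by means of the relative pseudo-complement of a distributor. Shen [She20] relates infomorphisms to the interior operator $\phi^*\phi_*$, whose open objects are presheaves rather than copresheaves. These constructions are not needed below either.

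## 2. Quantaloids and $\mathcal Q$-categories

This section fixes notation. Its contents are standard [Stu05].

### 2.1 $\mathcal Q$-categories and $\mathcal Q$-distributors

In a *quantaloid*, the hom-sets are complete lattices and composition preserves joins in each variable. The implications are defined by

$$g\circ f\le h\iff g\le h\swarrow f\iff f\le g\searrow h.\tag{2.1}$$

In particular, $h\swarrow f$ is antitone in $f$. Comparing the arrows below each side gives

$$h\swarrow(g\circ f)=(h\swarrow f)\swarrow g,\qquad g\searrow(h\swarrow f)=(g\searrow h)\swarrow f.\tag{2.2}$$

Fix a small quantaloid $\mathcal Q$. A *$\mathcal Q$-category* $\mathbb A$ is a set of objects $x$, each with a type $tx\in\mathcal Q_0$, and arrows $\mathbb A(x,y):tx\to ty$ such that $1_{tx}\le\mathbb A(x,x)$ and $\mathbb A(y,z)\circ\mathbb A(x,y)\le\mathbb A(x,z)$. A *$\mathcal Q$-functor* $F:\mathbb A\to\mathbb B$ is a type-preserving map with $\mathbb A(x,y)\le\mathbb B(Fx,Fy)$. We write composites of functors by juxtaposition.

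Put $x\le y$ if $tx=ty$ and $1_{tx}\le\mathbb A(x,y)$. Every $\mathcal Q$-functor preserves this preorder, and $\mathcal Q$-functors are compared pointwise. If the preorder is antisymmetric, $\mathbb A$ is *skeletal*. In that case an object $x$ is determined by its type together with either $\mathbb A(x,-)$ or $\mathbb A(-,x)$.

An *adjunction* $L\dashv R:\mathbb A\rightharpoonup\mathbb B$ is a pair of type-preserving maps with

$$\mathbb B(Lx,y)=\mathbb A(x,Ry).$$

Then $Lx\le y\iff x\le Ry$, so $1\le RL$ and $LR\le 1$. The map $L$ is a $\mathcal Q$-functor, because $\mathbb A(x,x')\le\mathbb A(x,RLx')=\mathbb B(Lx,Lx')$, and likewise so is $R$. Between skeletal $\mathcal Q$-categories, each of $L$ and $R$ determines the other.

A *$\mathcal Q$-distributor* $\phi:\mathbb A\nrightarrow\mathbb B$ is a matrix of arrows $\phi(x,y):tx\to ty$ with

$$\mathbb B(y,y')\circ\phi(x,y)\le\phi(x,y'),\qquad \phi(x',y)\circ\mathbb A(x,x')\le\phi(x,y).$$

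Ordered entrywise, distributors form a quantaloid, so (2.1) and (2.2) apply to them. The identity on $\mathbb A$ is its matrix of hom-arrows, and

$$\begin{aligned}
(\psi\circ\phi)(x,z)&=\textstyle\bigvee_y\psi(y,z)\circ\phi(x,y),\\
(\theta\swarrow\phi)(y,z)&=\textstyle\bigwedge_x\theta(x,z)\swarrow\phi(x,y),\\
(\psi\searrow\theta)(x,y)&=\textstyle\bigwedge_z\psi(y,z)\searrow\theta(x,z).
\end{aligned}$$

A $\mathcal Q$-functor $F:\mathbb A\to\mathbb B$ has the *graph* $F_\natural=\mathbb B(F-,-)$ and the *cograph* $F^\natural=\mathbb B(-,F-)$.

An *infomorphism* $(F,G)$ from $\phi:\mathbb A\nrightarrow\mathbb B$ to $\psi:\mathbb A'\nrightarrow\mathbb B'$ consists of $\mathcal Q$-functors $F:\mathbb A\to\mathbb A'$ and $G:\mathbb B'\to\mathbb B$ with

$$\psi(Fx,y)=\phi(x,Gy)\qquad(x\in\mathbb A,\ y\in\mathbb B').\tag{2.3}$$

Infomorphisms are composed componentwise.

### 2.2 Presheaves

Let $*_X$ be the one-object $\mathcal Q$-category with hom-arrow $1_X$. A *presheaf* of type $X$ on $\mathbb A$ is a distributor $\mu:\mathbb A\nrightarrow *_X$, and a *copresheaf* of type $X$ is a distributor $\omega:*_X\nrightarrow\mathbb A$. They form $\mathcal Q$-categories with

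$$\mathcal P\mathbb A(\mu,\mu')=\mu'\swarrow\mu,\qquad \mathcal P^\dagger\mathbb A(\omega,\omega')=\omega'\searrow\omega .$$

Both are skeletal, their orders being the entrywise order and its reverse.

The *columns* $\phi(-,y)$ of $\phi:\mathbb A\nrightarrow\mathbb B$ are presheaves on $\mathbb A$, and its *rows* $\phi(x,-)$ are copresheaves on $\mathbb B$. By (2.1), the distributor axioms say that

$$y\mapsto\phi(-,y):\mathbb B\to\mathcal P\mathbb A\quad\text{and}\quad x\mapsto\phi(x,-):\mathbb A\to\mathcal P^\dagger\mathbb B\quad\text{are $\mathcal Q$-functors.}\tag{2.4}$$

For the identity distributor these are the *Yoneda embedding* $\mathsf Ya=\mathbb A(-,a)$ and the *co-Yoneda embedding* $\mathsf Y^\dagger a=\mathbb A(a,-)$. The unit laws for distributors, read at an object $a$, give the Yoneda lemma:

$$\mu\swarrow\mathsf Ya=\mu(a)=\mu\circ\mathsf Y^\dagger a,\qquad \mathsf Y^\dagger a\searrow\omega=\omega(a)=\mathsf Ya\circ\omega.\tag{2.5}$$

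Thus $\mathsf Y_\natural(a,\mu)=\mu(a)$ and $(\mathsf Y^\dagger)^\natural(\omega,a)=\omega(a)$.

For $F:\mathbb A\to\mathbb B$ and $\mu\in\mathcal P\mathbb A$, put $F^\to\mu=\mu\circ F^\natural$. For $\gamma\in\mathcal P\mathbb B$ and $\omega\in\mathcal P^\dagger\mathbb B$, (2.5) gives $\gamma\swarrow F^\natural=\gamma(F-)$ and $F^\natural\circ\omega=\omega(F-)$. Hence, by (2.2) and associativity,

$$\gamma\swarrow F^\to\mu=\gamma(F-)\swarrow\mu,\qquad (F^\to\mu)\circ\omega=\mu\circ\omega(F-).\tag{2.6}$$

The first identity makes $F^\to$ left adjoint to $\gamma\mapsto\gamma(F-)$. So $F^\to$ is a $\mathcal Q$-functor, and $F\mapsto F^\to$ preserves identities and composites.

A $\mathcal Q$-category $\mathbb X$ is *complete* if $\mathsf Y$ has a left adjoint $\sup$, that is, if each $\mu\in\mathcal P\mathbb X$ admits an object $\sup\mu$ of its type with

$$\mathbb X(\sup\mu,y)=\mathbb X(-,y)\swarrow\mu.\tag{2.7}$$

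This is equivalent to the existence of all weighted limits, and to that of all weighted colimits [Stu05]. We use only (2.7).

The Isbell and Kan adjunctions of $\phi$ are given by

$$\phi_\uparrow\mu=\phi\swarrow\mu,\quad \phi^\downarrow\omega=\omega\searrow\phi,\qquad \phi^*\lambda=\lambda\circ\phi,\quad \phi_*\mu=\mu\swarrow\phi .$$

That they are adjunctions is the second and the first identity of (2.2), respectively.

### 2.3 Universal arrows

We use one fact from ordinary category theory [Mac98, Theorem IV.1.2]. Let $U$ be a functor. Suppose that each object $c$ of its codomain has an arrow $\eta_c:c\to U(Sc)$ such that $h\mapsto Uh\circ\eta_c$ is a bijection $\hom(Sc,d)\to\hom(c,Ud)$ for all $d$. Then $S$ extends uniquely to a left adjoint of $U$ with unit $\eta$. For $f:c\to c'$, the arrow $Sf$ is determined by $USf\circ\eta_c=\eta_{c'}\circ f$.

## 3. $\mathcal Q$-closure spaces

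A *$\mathcal Q$-closure space* $(\mathbb A,C)$ is a $\mathcal Q$-category $\mathbb A$ with a $\mathcal Q$-functor $C:\mathcal P\mathbb A\to\mathcal P\mathbb A$ such that $1\le C=CC$. A $\mathcal Q$-functor $F:(\mathbb A,C)\to(\mathbb B,D)$ is *continuous* if $F^\to C\le DF^\to$. In particular, $1_{\mathbb A}:(\mathbb A,C)\to(\mathbb A,D)$ is continuous exactly when $C\le D$.

Any adjunction $L\dashv R:\mathcal P\mathbb A\rightharpoonup\mathbb X$ gives a closure operator $RL$, since $1\le RL$ and $LR\le1$. This justifies (1.1).

### 3.1 Closed presheaves and open copresheaves

**Definition 3.1.** Let $(\mathbb A,C)$ be a $\mathcal Q$-closure space. A presheaf $\gamma$ on $\mathbb A$ is *closed* if $C\gamma=\gamma$. A copresheaf $\omega$ on $\mathbb A$ is *open* if

$$(C\mu)\circ\omega=\mu\circ\omega\quad\text{for all }\mu\in\mathcal P\mathbb A .$$

For $\mathcal Q=\mathbf 2$, the arrow $\mu\circ\omega$ is the truth value of "$\mu$ meets $\omega$". So the definition imitates the fact that an open set meets the closure of a set only if it meets the set itself. Closedness has a parallel description.

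**Lemma 3.2.** *Let $(\mathbb A,C)$ be a $\mathcal Q$-closure space.*

1. *A presheaf $\gamma$ is closed if and only if $\gamma\swarrow C\mu=\gamma\swarrow\mu$ for all $\mu\in\mathcal P\mathbb A$.*
2. *If every $C$-closed presheaf is closed for a second closure operator $D$ on $\mathcal P\mathbb A$, then $D\le C$.*

*Proof.* (1) If $\gamma$ is closed, then $\gamma\swarrow\mu\le C\gamma\swarrow C\mu=\gamma\swarrow C\mu\le\gamma\swarrow\mu$, because $C$ is a $\mathcal Q$-functor and $\mu\le C\mu$. Conversely, taking $\mu=\gamma$ gives $1_{t\gamma}\le\gamma\swarrow C\gamma$, that is, $C\gamma\le\gamma$.

(2) We have $D\mu\le DC\mu=C\mu$. ∎

### 3.2 A test for continuity

**Lemma 3.3.** *Let $L\dashv R:\mathcal P\mathbb B\rightharpoonup\mathbb X$, with $\mathbb X$ skeletal. A $\mathcal Q$-functor $F:(\mathbb A,C)\to(\mathbb B,RL)$ is continuous if and only if*

$$LF^\to C=LF^\to .$$

*Proof.* By adjointness, $F^\to C\le RLF^\to$ is equivalent to $LF^\to C\le LF^\to$. The opposite inequality always holds, since $1\le C$. ∎

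**Proposition 3.4.** *Let $(\mathbb E,C)$ be a $\mathcal Q$-closure space, $\phi:\mathbb A\nrightarrow\mathbb B$ a $\mathcal Q$-distributor and $\mathbb X$ a skeletal complete $\mathcal Q$-category.*

1. *A $\mathcal Q$-functor $F:(\mathbb E,C)\to\mathcal U\phi$ is continuous if and only if $\phi(F-,y)$ is closed for every $y\in\mathbb B$.*
2. *A $\mathcal Q$-functor $F:(\mathbb E,C)\to\mathcal V\phi$ is continuous if and only if $\phi(x,F-)$ is open for every $x\in\mathbb A$.*
3. *A $\mathcal Q$-functor $F:(\mathbb E,C)\to\mathcal D\mathbb X$ is continuous if and only if $\mathbb X(F-,y)$ is closed for every $y\in\mathbb X$.*

*Proof.* Apply Lemma 3.3 with $L=\phi_\uparrow$, $L=\phi^*$ and $L=\sup$, respectively. By (2.6) and (2.7), the object $LF^\to\mu$ has the coordinates

$$(\phi_\uparrow F^\to\mu)(y)=\phi(F-,y)\swarrow\mu,\tag{3.1}$$

$$(\phi^*F^\to\mu)(x)=\mu\circ\phi(x,F-),\tag{3.2}$$

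$$\mathbb X(\sup F^\to\mu,y)=\mathbb X(F-,y)\swarrow\mu,\tag{3.3}$$

and these determine it among objects of its type. So $F$ is continuous if and only if, for each $y$ or $x$, the right-hand side is unchanged whenever $\mu$ is replaced by $C\mu$. By Lemma 3.2(1) and Definition 3.1, these are the stated conditions. ∎

Applying the test to identity functors, which are continuous, gives the following.

**Corollary 3.5.** *The columns of $\phi$ are closed in $\mathcal U\phi$, the rows of $\phi$ are open in $\mathcal V\phi$, and the presheaves $\mathbb X(-,y)$ are closed in $\mathcal D\mathbb X$.*

### 3.3 The complete $\mathcal Q$-category of closed presheaves

For a $\mathcal Q$-closure space $(\mathbb A,C)$, let $C(\mathcal P\mathbb A)$ be the full subcategory of $\mathcal P\mathbb A$ on the closed presheaves. Restricting $\mathsf Y_\natural$ gives the distributor

$$\zeta_C:\mathbb A\nrightarrow C(\mathcal P\mathbb A),\qquad \zeta_C(x,\gamma)=\gamma(x),$$

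whose columns are exactly the closed presheaves.

**Proposition 3.6.** *The $\mathcal Q$-category $\mathbb T=C(\mathcal P\mathbb A)$ is skeletal and complete.*

*Proof.* It is skeletal because $\mathcal P\mathbb A$ is. For $\Phi\in\mathcal P\mathbb T$ and $\gamma\in\mathbb T$,

$$\begin{aligned}
\mathbb T(C(\Phi\circ\zeta_C),\gamma)&=\gamma\swarrow(\Phi\circ\zeta_C)&&\text{(Lemma 3.2(1))}\\
&=(\gamma\swarrow\zeta_C)\swarrow\Phi&&\text{(by (2.2))}\\
&=\mathbb T(-,\gamma)\swarrow\Phi&&\text{(since $\zeta_C(-,\gamma')=\gamma'$).}
\end{aligned}$$

Hence $\sup\Phi=C(\Phi\circ\zeta_C)$. ∎

**Theorem 3.7.** *With $\mathcal DH=H$, the assignment $\mathcal D$ is a functor $\mathcal Q\text{-}\mathbf{CCat}\to\mathcal Q\text{-}\mathbf{Cls}$. It has a left adjoint $\mathcal T$, which sends $F:(\mathbb A,C)\to(\mathbb B,D)$ to*

$$DF^\to:C(\mathcal P\mathbb A)\to D(\mathcal P\mathbb B).$$

*The counit $\mathcal T\mathcal D\to\mathrm{id}$ is an isomorphism.*

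*Proof.* **Functoriality.** If $H\dashv H':\mathbb X\rightharpoonup\mathbb X'$, then $\mathbb X'(H-,y)=\mathbb X(-,H'y)$ is closed in $\mathcal D\mathbb X$. So $H$ is continuous by Proposition 3.4(3).

**The universal arrow.** Put $\mathbb T=C(\mathcal P\mathbb A)$ and $\eta=C\mathsf Y:\mathbb A\to\mathbb T$. By Lemma 3.2(1) and (2.5),

$$\mathbb T(\eta-,\gamma)=\gamma\qquad(\gamma\in\mathbb T).\tag{3.4}$$

So $\eta:(\mathbb A,C)\to\mathcal D\mathbb T$ is continuous, again by Proposition 3.4(3).

Let $F:(\mathbb A,C)\to\mathcal D\mathbb X$ be continuous. For any adjunction $H\dashv H':\mathbb T\rightharpoonup\mathbb X$, (3.4) gives $\mathbb X(H\eta-,y)=H'y$. Therefore

$$H\eta=F\iff H'y=\mathbb X(F-,y)\ \text{ for all }y.\tag{3.5}$$

The formula on the right does define a map $H':\mathbb X\to\mathbb T$, by Proposition 3.4(3). By (3.3), this map has the restriction of $\sup F^\to$ to $\mathbb T$ as its left adjoint. Hence exactly one left adjoint $H$ satisfies $H\eta=F$, and $\mathcal T$ exists by §2.3.

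**The action on morphisms.** Let $F:(\mathbb A,C)\to(\mathbb B,D)$ be continuous. Since $(\mathcal TF)\eta=\eta F$, (3.5) and (3.4) show that the right adjoint of $\mathcal TF$ is $\gamma\mapsto\gamma(F-)$. For closed $\gamma$, Lemma 3.2(1) and (2.6) give $\gamma\swarrow DF^\to\mu=\gamma(F-)\swarrow\mu$. Thus $\mathcal TF=DF^\to$.

**The counit.** Taking $F=1_{\mathbb X}$ shows that the counit is $\sup$, restricted to the fixed points of $\mathsf Y\sup$. Since $\sup\mathsf Y=1_{\mathbb X}$ by (2.5) and (2.7), it has the inverse $\mathsf Y$. ∎

This proves Theorem 1.1(1).

## 4. The Isbell construction as a functor

**Theorem 4.1.** *$\mathcal U:\mathcal Q\text{-}\mathbf{Info}\to\mathcal Q\text{-}\mathbf{Cls}$ is a functor. It has a left adjoint $\mathcal F$ with $\mathcal F(\mathbb A,C)=\zeta_C$, and $\mathcal U\mathcal F=\mathrm{id}$.*

*Proof.* **Functoriality.** Let $(F,G):\phi\to\psi$ be an infomorphism. Each $\psi(F-,y)=\phi(-,Gy)$ is a column of $\phi$, and so is closed in $\mathcal U\phi$. By Proposition 3.4(1), $F:\mathcal U\phi\to\mathcal U\psi$ is continuous. Identities and composites are preserved because $\mathcal U(F,G)=F$.

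**The universal arrow.** Let $\psi:\mathbb A'\nrightarrow\mathbb B'$ and $F:\mathbb A\to\mathbb A'$. For a pair $(F,G):\zeta_C\to\psi$, condition (2.3) reads

$$Gy=\psi(F-,y).$$

By (2.4), this formula defines a $\mathcal Q$-functor $\mathbb B'\to\mathcal P\mathbb A$. By Proposition 3.4(1), its values are closed exactly when $F:(\mathbb A,C)\to\mathcal U\psi$ is continuous. So $(F,G)\mapsto F$ is a bijection

$$\mathcal Q\text{-}\mathbf{Info}(\zeta_C,\psi)\cong\mathcal Q\text{-}\mathbf{Cls}((\mathbb A,C),\mathcal U\psi).$$

In other words, $1_{\mathbb A}:(\mathbb A,C)\to\mathcal U\zeta_C$ is continuous and universal. The resulting left adjoint acts on morphisms by $\mathcal FF=(F,\ \gamma\mapsto\gamma(F-))$.

**The unit.** Write $\mathcal U\zeta_C=(\mathbb A,C')$. Continuity of the unit says that $C\le C'$. Every $C$-closed presheaf is a column of $\zeta_C$, hence $C'$-closed, so $C'\le C$ by Lemma 3.2(2). Thus $\mathcal U\mathcal F=\mathrm{id}$. ∎

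This proves Theorem 1.1(2).

## 5. The Kan construction as a functor

### 5.1 The left adjoint

We repeat the argument of Section 4 with open rows in place of closed columns. For a $\mathcal Q$-closure space $(\mathbb B,C)$, let $\mathbb O_C$ be the full subcategory of $\mathcal P^\dagger\mathbb B$ on the open copresheaves. Restricting $(\mathsf Y^\dagger)^\natural$ gives the distributor

$$\xi_C:\mathbb O_C\nrightarrow\mathbb B,\qquad \xi_C(\omega,y)=\omega(y),$$

whose rows are exactly the open copresheaves.

**Theorem 5.1.** *$\mathcal V:(\mathcal Q\text{-}\mathbf{Info})^{\rm op}\to\mathcal Q\text{-}\mathbf{Cls}$ is a functor. It has a left adjoint $\mathcal G$ with $\mathcal G(\mathbb B,C)=\xi_C$.*

*Proof.* **Functoriality.** Let $(F,G):\phi\to\psi$ be an infomorphism. Each $\phi(x,G-)=\psi(Fx,-)$ is a row of $\psi$, and so is open in $\mathcal V\psi$. By Proposition 3.4(2), $G:\mathcal V\psi\to\mathcal V\phi$ is continuous. Identities and composites are preserved because $\mathcal V(F,G)=G$.

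**The universal arrow.** Let $\psi:\mathbb A'\nrightarrow\mathbb B'$ and $G:\mathbb B\to\mathbb B'$. For a pair $(F,G):\psi\to\xi_C$, condition (2.3) reads

$$Fx=\psi(x,G-).$$

By (2.4), this formula defines a $\mathcal Q$-functor $\mathbb A'\to\mathcal P^\dagger\mathbb B$. By Proposition 3.4(2), its values are open exactly when $G:(\mathbb B,C)\to\mathcal V\psi$ is continuous. So $(F,G)\mapsto G$ is a bijection

$$\mathcal Q\text{-}\mathbf{Info}(\psi,\xi_C)\cong\mathcal Q\text{-}\mathbf{Cls}((\mathbb B,C),\mathcal V\psi),$$

and $1_{\mathbb B}:(\mathbb B,C)\to\mathcal V\xi_C$ is continuous and universal. The resulting left adjoint acts on morphisms by $\mathcal GG=(\omega\mapsto\omega(G-),\ G)$. ∎

### 5.2 Dualizing families and Girard quantaloids

A family of arrows $d_X:X\to X$, indexed by $X\in\mathcal Q_0$, is *dualizing* if

$$(d_X\swarrow f)\searrow d_X=f=d_Y\swarrow(f\searrow d_Y)\qquad\text{for all }f:X\to Y.\tag{5.1}$$

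It is *cyclic* if $d_X\swarrow f=f\searrow d_Y$ for all such $f$. A *Girard quantaloid* is one equipped with a family that has both properties.

Given a dualizing family and a copresheaf $\omega$ of type $X$, let $\neg\omega$ be the presheaf $d_X\swarrow\omega$. Applying (5.1) entrywise shows that every presheaf $\gamma$ of type $X$ has this form, with $\omega=\gamma\searrow d_X$.

**Lemma 5.2.** *Suppose that $\mathcal Q$ has a dualizing family. In any $\mathcal Q$-closure space, a copresheaf $\omega$ is open if and only if $\neg\omega$ is closed.*

*Proof.* By (2.2), $(\neg\omega)\swarrow\mu=d_X\swarrow(\mu\circ\omega)$, and $d_X\swarrow(-)$ is injective by (5.1). Now compare Definition 3.1 with Lemma 3.2(1). ∎

**Proposition 5.3.** *If $\mathcal Q$ has a dualizing family, then $\mathcal V\mathcal G=\mathrm{id}$.*

*Proof.* Write $\mathcal V\xi_C=(\mathbb B,C')$. Continuity of the unit says that $C\le C'$. Every $C$-open copresheaf is a row of $\xi_C$, hence $C'$-open. By Lemma 5.2, every $C$-closed presheaf is $C'$-closed, so $C'\le C$ by Lemma 3.2(2). ∎

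Now let $\mathcal Q$ be a Girard quantaloid. For $\phi:\mathbb A\nrightarrow\mathbb B$ put

$$(\neg\phi)(y,x)=d_{tx}\swarrow\phi(x,y)=\phi(x,y)\searrow d_{ty}.$$

The columns of this matrix are the presheaves $\neg(\phi(x,-))$, and its rows are the copresheaves $\phi(-,y)\searrow d_{ty}$. So it is a distributor $\mathbb B\nrightarrow\mathbb A$, and $\neg\neg\phi=\phi$ by (5.1). With $\neg(F,G)=(G,F)$, we obtain an isomorphism between $\mathcal Q\text{-}\mathbf{Info}$ and its opposite.

**Proposition 5.4.** *If $\mathcal Q$ is a Girard quantaloid, then $\mathcal V=\mathcal U\neg$. Hence $\neg\mathcal F$ is a left adjoint and right inverse of $\mathcal V$, and $\mathcal G\cong\neg\mathcal F$.*

*Proof.* For any closure operator $C$ on $\mathcal P\mathbb B$,

$$\begin{aligned}
C\le\phi_*\phi^*&\iff\text{the rows of $\phi$ are $C$-open}&&\text{(Proposition 3.4(2))}\\
&\iff\text{the columns of $\neg\phi$ are $C$-closed}&&\text{(Lemma 5.2)}\\
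&\iff C\le(\neg\phi)^\downarrow(\neg\phi)_\uparrow&&\text{(Proposition 3.4(1)).}
\end{aligned}$$

So $\mathcal V\phi=\mathcal U(\neg\phi)$, and both functors send $(F,G)$ to $G$. The rest follows from Theorem 4.1 and the uniqueness of adjoints. ∎

This proves Theorem 1.1(3). The identity $\mathcal V\mathcal G=\mathrm{id}$ does require a hypothesis on $\mathcal Q$.

**Example 5.5.** Let $\mathcal Q$ be the one-object quantaloid $\{0<a<1\}$ with composition $\wedge$. On the one-object $\mathcal Q$-category $*$, consider the closure operator $Cu=u\vee a$. An open copresheaf $\omega$ satisfies $a\wedge\omega=0\wedge\omega$, so $\omega=0$. If $(*,C)$ were $\mathcal V\phi$, all entries of $\phi$ would be $0$ by Corollary 3.5. Then $\phi_*\phi^*$ would be constantly $1$, whereas $C0=a$. Thus $\mathcal V$ has a left adjoint but no right inverse.

## 6. Factorizations of the free cocompletion functor

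Let $\mathcal M=\mathcal T\mathcal U$ and $\mathcal K=\mathcal T\mathcal V$. On objects, $\mathcal M\phi$ and $\mathcal K\phi$ consist of the fixed points of $\phi^\downarrow\phi_\uparrow$ and of $\phi_*\phi^*$. We compare them with the following functors on $\mathcal Q\text{-}\mathbf{Cat}$:

| Functor | Codomain | Value at $\mathbb A$ | Value at $F$ |
|---|---|---|---|
| $\mathcal P$ | $\mathcal Q\text{-}\mathbf{CCat}$ | $\mathcal P\mathbb A$ | $F^\to$ |
| $\mathbf D$ | $\mathcal Q\text{-}\mathbf{Cls}$ | $(\mathbb A,1_{\mathcal P\mathbb A})$ | $F$ |
| $\mathbf Y$ | $\mathcal Q\text{-}\mathbf{Info}$ | $\mathsf Y_\natural:\mathbb A\nrightarrow\mathcal P\mathbb A$ | $(F,\ \gamma\mapsto\gamma(F-))$ |
| $\mathbf Y^\dagger$ | $(\mathcal Q\text{-}\mathbf{Info})^{\rm op}$ | $(\mathsf Y^\dagger)^\natural:\mathcal P^\dagger\mathbb A\nrightarrow\mathbb A$ | $(\omega\mapsto\omega(F-),\ F)$ |

**Theorem 6.1.** $\mathcal P=\mathcal T\mathbf D=\mathcal M\mathbf Y=\mathcal K\mathbf Y^\dagger$.

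*Proof.* In $\mathbf D\mathbb A$ every presheaf is closed and every copresheaf is open. Hence

$$\mathcal P=\mathcal T\mathbf D,\qquad \mathbf Y=\mathcal F\mathbf D,\qquad \mathbf Y^\dagger=\mathcal G\mathbf D .$$

It remains to see that $\mathcal U\mathbf Y=\mathbf D=\mathcal V\mathbf Y^\dagger$. The first equality follows from $\mathcal U\mathcal F=\mathrm{id}$.

For the second, write $\mathcal V\mathbf Y^\dagger\mathbb A=(\mathbb A,C)$. Each $\mathsf Y^\dagger a$ is a row of $\mathbf Y^\dagger\mathbb A$, and so is $C$-open. By (2.5),

$$(C\mu)(a)=(C\mu)\circ\mathsf Y^\dagger a=\mu\circ\mathsf Y^\dagger a=\mu(a).$$

So $C$ is the identity. On morphisms, both functors send $F$ to $F$. ∎

The proof of Theorem 1.1 is now complete. Two further results of [She14] follow at once.

**Corollary 6.2.**

1. *Every skeletal complete $\mathcal Q$-category is isomorphic to some $\mathcal M\phi$. If $\mathcal Q$ has a dualizing family, it is also isomorphic to some $\mathcal K\phi$.*
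2. *The functors $\mathbf D$, $\mathcal P$, $\mathbf Y$ and $\mathbf Y^\dagger$ are left adjoint to the respective forgetful functors into $\mathcal Q\text{-}\mathbf{Cat}$. For $\mathbf Y$ and $\mathbf Y^\dagger$, these take the domain and the codomain of a distributor.*

*Proof.* (1) We have $\mathcal M\mathcal F\mathcal D=\mathcal T\mathcal D\cong\mathrm{id}$. Under the stated hypothesis, also $\mathcal K\mathcal G\mathcal D=\mathcal T\mathcal D$.

(2) Every $\mathcal Q$-functor out of $\mathbf D\mathbb A$ is continuous, so $\mathbf D$ is left adjoint to the forgetful functor. Compose this adjunction with $\mathcal T\dashv\mathcal D$, $\mathcal F\dashv\mathcal U$ and $\mathcal G\dashv\mathcal V$. ∎

In particular, the universal property of the free cocompletion [Stu05] is a consequence of the proof and was not used in it.

## Bibliography

[CS12] F. Ciraulo and G. Sambin. A constructive Galois connection between closure and interior. *Journal of Symbolic Logic* 77 (2012). arXiv:1101.5896.

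[Ern14] M. Erné. Categories of contexts. arXiv:1407.0512, 2014.

[LS17] H. Lai and L. Shen. Fixed points of adjoint functors enriched in a quantaloid. *Fuzzy Sets and Systems* 321 (2017). arXiv:1601.00239.

[Mac98] S. Mac Lane. *Categories for the Working Mathematician*, second edition. Springer, 1998.

[Ros96] K. I. Rosenthal. *The Theory of Quantaloids*. Pitman Research Notes in Mathematics 348, Longman, 1996.

[She14] L. Shen. *Adjunctions in Quantaloid-enriched Categories*. PhD thesis, Sichuan University, 2014. arXiv:1408.0321.

[She16] L. Shen. $\mathcal Q$-closure spaces. *Fuzzy Sets and Systems* 300 (2016). arXiv:1505.06460.

[She20] L. Shen. Diagonals between $\mathcal Q$-distributors. arXiv:2003.13959, 2020.

[STZ16] L. Shen, Y. Tao and D. Zhang. Chu connections and back diagonals between $\mathcal Q$-distributors. *Journal of Pure and Applied Algebra* 220 (2016). arXiv:1503.06647.

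[SZ13] L. Shen and D. Zhang. Categories enriched over a quantaloid: Isbell adjunctions and Kan adjunctions. *Theory and Applications of Categories* 28 (2013), 577–615.

[Stu05] I. Stubbe. Categorical structures enriched in a quantaloid: categories, distributors and functors. *Theory and Applications of Categories* 14 (2005), 1–45.

[Stu06] I. Stubbe. Categorical structures enriched in a quantaloid: tensored and cotensored categories. *Theory and Applications of Categories* 16 (2006), 283–306.
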